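# Globally Near-Optimal Structure-Preserving Reduction of Linear and Bilinear Control Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study least-squares model reduction for systems with a prescribed structure, such as second-order, time-delay or parametric systems. First, we introduce a variant of the Sanathanan–Koerner iteration and prove that it converges from every starting point. Its limit gives a structured model whose squared error is at most $\big((k+1)/(k+1-r)\big)^d$ times the global optimum over all structured models of order $r$. Here, $k\ge r$ is chosen by the user and $d$ is the number of scalar functions in the structure. For second-order and single-delay systems, order $O(r/\varepsilon)$ thus suffices for the factor $1+\varepsilon$, under any frequency weight. For samples in general position, which includes the vector fitting problem, the computation takes polynomial time. Then, we extend the guarantee to structured bilinear systems. Finally, we show that stability of linear delay models can be enforced in the delay-averaged $\mathcal H_2$-norm at a polynomial cost in the order.

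**Keywords:** model reduction, structure-preserving approximation, bilinear systems, rational least squares, global optimality.

**AMS subject classifications:** 41A20, 47H07, 65D15, 93B11, 93C10.

## 1 Introduction

Models of vibrating bodies, delayed feedback loops and parametrized devices have an internal structure that a first-order description hides or cannot express. A typical example is the bilinear time-delay system

$$E\dot x(t)=Ax(t)+A_{\mathrm d}x(t-\tau)+\sum_{j=1}^m N_jx(t)u_j(t)+Bu(t),\qquad y(t)=Cx(t).\tag{1}$$

When the number of states is large, one looks for a much smaller model of the same form with nearly the same input-output behavior.

Such models were constructed by interpolation in [2] for linear systems, and by Benner, Gugercin and Werner [4] for bilinear ones. They match the transfer functions at any prescribed points. How to obtain a model close to the best possible one is left open in [4], where the question is noted to be unresolved for linear structured systems as well.

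The available methods for this nonconvex problem are local. For first-order systems, they solve necessary optimality conditions [3, 8, 10]; see [7] for recent Newton methods and [12] for counts of the critical points. For structured systems, there are necessary conditions and gradient methods [16, 17], and adaptive choices of points [1]. For sampled data, the standard tools are the Sanathanan–Koerner iteration [20] and its reformulation as vector fitting [11]. These need not converge [13], and their fixed points need not be local minimizers [23]. We are not aware of a method for general structures whose least-squares error is provably close to the global optimum.

We give such a method, allowing the computed model a larger order than the models it competes with. The results are as follows.

- Each step of a modified Sanathanan–Koerner iteration gives an upper bound on its own error and a lower bound on the error of *every* structured model of order $r$ (Theorem 1).
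- The iteration converges globally. In the limit, the ratio of the two bounds is a ratio of dimensions, independent of the system and the frequency weight (Theorem 2).
- For sampled data, a model with essentially this guarantee is found in polynomial time (Theorem 3).
- The guarantee extends to any number of subsystem transfer functions of a bilinear system (Theorem 4).
- When the delay is a free parameter, the linear model can be made stable for all delays (Theorem 5).

Two earlier results are closest to ours. Regalia and Mboup [19] bound the error at fixed points of the Steiglitz–McBride iteration by a Hankel singular value, for unstructured scalar systems without weight. Sou, Megretski and Daniel [21] use positive denominators to make approximation in the maximum norm quasi-convex. We borrow the positive denominators, but their argument does not apply to integrated errors. Our fixed-point equation resembles those of Tyler's scatter estimator [22] and Donaldson's balanced metrics [6], and its analysis uses ideas from nonlinear Perron–Frobenius theory [14].

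Section 2 relates structured models to rational functions. Linear systems are treated in Section 3, bilinear systems in Section 4, and stability in Section 5. Section 6 lists what remains open.

## 2 Structured systems

### 2.1 Structured transfer functions

Let $\mu\neq0$ be a $\sigma$-finite measure on a set $\Omega$ of frequencies or parameter values. A *structure* is a list of measurable functions $f_1,\dots,f_d\colon\Omega\to\mathbb C$. We assume that each $f_j$ is real, purely imaginary, or of modulus one on $\Omega$. A matrix function is *structured* if it equals $K_0+\sum_jf_jK_j$ with constant complex matrices.

On the imaginary axis, first-order systems have the structure $(s)$, second-order systems have $(s,s^2)$, and (1) has $(s,e^{-s\tau})$. Further delays and real parameters add one function each.

A structured linear model of order $r$, with $m$ inputs and $m'$ outputs, has the transfer function $\mathcal C\mathcal K^{-1}\mathcal B$. Here, $\mathcal C,\mathcal K,\mathcal B$ are structured, and $\mathcal K$ is $r\times r$ and invertible almost everywhere. A structured bilinear model has further structured matrices $\mathcal N_1,\dots,\mathcal N_m$. As in [4], its $\ell$-th subsystem transfer function collects the blocks

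$$\mathcal C(s_\ell)\mathcal K(s_\ell)^{-1}\,\mathcal N_{j_{\ell-1}}(s_{\ell-1})\mathcal K(s_{\ell-1})^{-1}\cdots\mathcal N_{j_1}(s_1)\mathcal K(s_1)^{-1}\mathcal B(s_1).\tag{2}$$

Errors are measured by $\|G\|^2=\int\|G\|_F^2\,d\mu$, with the product measure in the case of (2). For a given $G$ of finite norm, let

$$e_r=\inf\{\|G-H\|: H\text{ is a structured linear model of order } r\}.$$

The competitors $H$ include all structure-preserving interpolants of order $r$, for every choice of points.

### 2.2 From order to degree and back

Let $\mathcal P_k$ be the space of polynomials in $f_1,\dots,f_d$ of total degree at most $k$, regarded as functions modulo null sets. Put $h(k)=\dim\mathcal P_k$. For a separable Hilbert space $\mathcal H$, define

$$\mathcal R_r=\{p/q\in L^2(\mu;\mathcal H):\ p\in\mathcal P_{r+1}\otimes\mathcal H,\ q\in\mathcal P_r,\ q\neq0\text{ a.e.}\}.$$

By Cramer's rule, every square-integrable structured model of order $r$ lies in $\mathcal R_r$, with $\mathcal H=\mathbb C^{m'\times m}$ and $q=\det\mathcal K$.

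The following bound is a classical consequence of Macaulay's theory of Hilbert functions.

**Lemma 1 (Growth of dimensions).** *For $0\le r\le k$,*

$$\frac{h(k)}{h(k-r)}\le\gamma:=\Big(\frac{k+1}{k+1-r}\Big)^d .$$

*Proof.* Fix a graded monomial order. Call a monomial standard if it is not the leading monomial of a polynomial relation that the $f_j$ satisfy almost everywhere. The standard monomials of degree at most $k$ form a basis of $\mathcal P_k$, and their divisors are standard.

Choose $\alpha\in\mathbb N_0^{d+1}$ with $\alpha_0+\dots+\alpha_d=k$ uniformly, and lower $\alpha_i$ by one with probability $\alpha_i/k$. The result is uniform among the vectors $\beta$ with sum $k-1$, since $\sum_i(\beta_i+1)$ is the same for all of them. If the monomial with exponents $\alpha_1,\dots,\alpha_d$ was standard, so is the new one. Hence $h(k)/\binom{k+d}{d}$ is nonincreasing in $k$, and

$$h(k)/h(k-r)\le\prod_{j=1}^d\frac{k+j}{k-r+j}\le\gamma.\qquad∎$$

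Conversely, rational functions of the $f_j$ have small structured realizations. The device of splitting the variables into two halves is known from determinantal representations [5].

**Lemma 2 (Structured realization).** *Let $P$ be an $m'\times m$ matrix polynomial and $Q$ a scalar polynomial in $f_1,\dots,f_d$, both of degree at most $\nu$ in each variable. Then $P/Q=C\mathcal K^{-1}B$ with constant $B,C$ and a structured $\mathcal K$ of order at most $(2m+m')(\nu+1)^{\lceil d/2\rceil}$. The matrix $\mathcal K$ is invertible wherever $Q\ne0$.*

*Proof.* Let $\alpha$ and $\beta$ range over the exponent vectors, with entries at most $\nu$, of the first $\lceil d/2\rceil$ variables and of the remaining ones. Assign to each nonzero exponent vector a parent by lowering one positive entry, with index $j(\cdot)$.

Introduce unknowns $x_\alpha\in\mathbb C^m$ and the equations $x_\alpha=f_{j(\alpha)}x_{\mathrm{parent}(\alpha)}$ for $\alpha\ne0$. They force $x_\alpha=f^\alpha x_0$. Writing $Q=\sum Q_{\alpha\beta}f^\alpha f^\beta$, introduce $y_\beta\in\mathbb C^m$ with

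$$y_\beta=\sum_\alpha Q_{\alpha\beta}x_\alpha+\sum_{\mathrm{parent}(\beta')=\beta}f_{j(\beta')}y_{\beta'} .$$

These equations determine all $y_\beta$ and give $y_0=Qx_0$. In the same way, introduce $y'_\beta\in\mathbb C^{m'}$ with $y'_0=Px_0$. Set $y_0$ equal to the input and take $y_0'$ as the output. The resulting square system is structured and is uniquely solvable when $Q\neq0$. ∎

### 2.3 Admissible measures

Fix $k\ge1$ and put $D=h(k)$. Let $\varphi=[\varphi_1,\dots,\varphi_D]$ be a row of monomials, including $1$, that form a basis of $\mathcal P_k$. For a positive semidefinite $D\times D$ matrix $X$, set

$$\rho_X=\varphi X\varphi^{\mathsf H}.$$

For $X\succ0$, this function is positive and comparable to $\rho_I$. Numerators are taken from

$$\mathcal U=\{p\in\mathcal P_{k+1}:p/\sqrt{\rho_I}\in L^2(\mu)\}.$$

Throughout, we make the following assumption.

**(A)** *The zero set of each nonzero $q\in\mathcal P_k$ is the union of a null set and a finite set on which $\mathcal U$ interpolates arbitrary values.*

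It holds in the two main situations.

*Integral norms.* The $f_j$ are real-analytic on a connected manifold and $\mu$ has a density. Then the zero sets are null. This covers the $\mathcal H_2$-norm, all its frequency-weighted and frequency-limited versions, and $L^2$-norms over parameter boxes.

*Samples in general position.* The measure consists of finitely many point masses, and no nonzero element of $\mathcal P_k$ vanishes at $D$ of the points. For first- and second-order structures, this is true for any distinct frequencies.

## 3 Reduction of linear systems

In this section, $G\in L^2(\mu;\mathcal H)$ is arbitrary. The case $\mathcal H=\mathbb C^{m'\times m}$ gives the results for linear systems, and general $\mathcal H$ is needed in Section 4.

### 3.1 Two-sided error bounds

For $X\succ0$, define the positive semidefinite matrix $R(X)=R_G(X)$ by the linear least-squares problem

$$a^{\mathsf H}R(X)a=\min_{p\in\mathcal U\otimes\mathcal H}\int\frac{\|G\,\varphi a-p\|_{\mathcal H}^2}{\rho_X}\,d\mu,\qquad a\in\mathbb C^D.\tag{3}$$

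Write $X=\sum_{l=1}^Da_la_l^{\mathsf H}$, which means that the $a_l$ are orthonormal in the inner product given by $X^{-1}$. Let $q_l=\varphi a_l$, and let $p_l$ be the minimizer in (3) for $a_l$. The model associated with $X$ is

$$\widehat G_X=\frac{\sum_lp_l\overline{q_l}}{\sum_l|q_l|^2}.\tag{4}$$

Multiply the numerator and denominator by $f_j^k$ for each $f_j$ of modulus one. Both become polynomials of degree at most $2k+1$ in each variable. By Lemma 2, a matrix-valued $\widehat G_X$ is therefore a structured model of order at most

$$(2m+m')(2k+2)^{\lceil d/2\rceil},\tag{5}$$

whose matrix $\mathcal K$ is invertible on all of $\Omega$.

We also need (4) in operator form. Let $\Pi$ be the orthogonal projector of $L^2(\mu)$ onto $\mathcal U/\sqrt{\rho_X}$, and let $\psi_l=q_l/\sqrt{\rho_X}$. Define

$$T_Xu=\sum_l\overline{\psi_l}\,\Pi(\psi_lu).$$

This operator has finite rank and does not depend on the decomposition of $X$. Since $\sum_l|\psi_l|^2=1$, it satisfies $0\preceq T_X\preceq I$. Letting $\Pi$ and $T_X$ act componentwise, we have $\widehat G_X=T_XG$ and

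$$\langle G,(I-T_X)G\rangle=\sum_l\|(I-\Pi)(\psi_lG)\|^2=\sum_la_l^{\mathsf H}R(X)a_l=\operatorname{tr}\big(XR(X)\big).\tag{6}$$

**Theorem 1 (Two-sided bounds).** *Let $X\succ0$, and let $\sigma_1^2\le\dots\le\sigma_D^2$ be the eigenvalues of $XR(X)$. Then, for all $r\le k$ and $H\in\mathcal R_r$,*

$$\|G-\widehat G_X\|^2\le\sum_{l=1}^{h(k)}\sigma_l^2,\qquad \|G-H\|^2\ge\sum_{l=1}^{h(k-r)}\sigma_l^2 .$$

*Proof.* The first bound follows from (6) and $(I-T_X)^2\preceq I-T_X$.

Let $H=p/q$. Since $q\ne0$ almost everywhere, the subspace $q\mathcal P_{k-r}$ of $\mathcal P_k$ has dimension $D_0=h(k-r)$. Choose the $a_l$ such that $q_1,\dots,q_{D_0}$ span it. For $l\le D_0$, we have $Hq_l\in\mathcal P_{k+1}\otimes\mathcal H$ and $H\psi_l\in L^2$, so $Hq_l\in\mathcal U\otimes\mathcal H$. Consequently,

$$a_l^{\mathsf H}R_G(X)a_l=a_l^{\mathsf H}R_{G-H}(X)a_l,\qquad l\le D_0.\tag{7}$$

By (6) for $G-H$, the right-hand sides sum to at most $\|G-H\|^2$. By Ky Fan's minimum principle, the left-hand sides sum to at least $\sigma_1^2+\dots+\sigma_{D_0}^2$. ∎

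The proof uses that one good model supplies a whole subspace of good denominators, which fills most of $\mathcal P_k$. The two bounds are therefore close if all $\sigma_l$ are equal. Next, we show that this can be achieved.

### 3.2 A globally convergent iteration

Call $G$ *degenerate* if $Gq=p$ for some nonzero $q\in\mathcal P_k$ and some $p\in\mathcal U\otimes\mathcal H$. Otherwise, $R(X)\succ0$ for all $X\succ0$, and we can iterate

$$X_{t+1}=F(X_t),\qquad F(X)=R(X)^{-1}.\tag{8}$$

The classical Sanathanan–Koerner iteration builds its next weight from a single minimizing vector of (3). In (8), all eigenvectors contribute, each weighted by its reciprocal eigenvalue.

**Lemma 3 (Properties of the iteration map).** *Let $X,X'\succ0$. In (a) and (b), let $G$ be nondegenerate.*

*(a) $F(cX)=cF(X)$ for $c>0$, and $F(X+X')\succeq F(X)+F(X')$.*

*(b) If $X\preceq X'$ and $X\neq X'$, then $F(X)\prec F(X')$. Moreover, $F$ is continuous.*

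*(c) If $X_j\succ0$ converge to a singular matrix $X_\infty\ne0$, then $\lambda_{\min}(X_j)\operatorname{tr}R(X_j)\to0$.*

*Proof.* (a) Homogeneity is immediate. The pointwise inequality

$$\frac{\|u+u'\|^2}{\rho+\rho'}\le\frac{\|u\|^2}{\rho}+\frac{\|u'\|^2}{\rho'},$$

applied to optimal residuals in (3), gives

$$b^{\mathsf H}R(X+X')b\le a^{\mathsf H}R(X)a+a'^{\mathsf H}R(X')a'\qquad\text{whenever }a+a'=b.$$

The minimum of the right-hand side over such pairs is $b^{\mathsf H}(F(X)+F(X'))^{-1}b$. Inversion proves the claim.

(b) Assumption (A) applies to $Z=\{\rho_{X'-X}=0\}$, which lies in the zero set of a nonzero element of $\mathcal P_k$. Let $a\neq0$, and let $u=G\varphi a-p\ne0$ be the optimal residual for $X$. Suppose that $u$ vanishes outside $Z$. Choose $p'\in\mathcal U\otimes\mathcal H$ equal to $u$ almost everywhere on $Z$. The normal equations give

$$\int\frac{\|u\|^2}{\rho_X}\,d\mu=\int\frac{\langle u,p'\rangle}{\rho_X}\,d\mu=0,$$

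a contradiction. Since $\rho_{X'}>\rho_X$ outside $Z$, it follows that

$$a^{\mathsf H}R(X')a\le\int\frac{\|u\|^2}{\rho_{X'}}\,d\mu<a^{\mathsf H}R(X)a.$$

Continuity follows from monotonicity and homogeneity.

(c) Let $Z=\{\rho_{X_\infty}=0\}$. By (A), there are $p_i\in\mathcal U\otimes\mathcal H$ such that $u_i=G\varphi_i-p_i$ vanishes almost everywhere on $Z$. Then

$$\lambda_{\min}(X_j)\operatorname{tr}R(X_j)\le\sum_{i=1}^D\int_{\Omega\setminus Z}\frac{\|u_i\|^2}{\rho_I}\cdot\frac{\lambda_{\min}(X_j)\,\rho_I}{\rho_{X_j}}\,d\mu .$$

The first factor is integrable. The second is at most one and tends to zero outside $Z$. Dominated convergence finishes the proof. ∎

Degenerate functions need no iteration. If $R(I)a=0$ with $a\neq0$, then $R(X)a=0$ for all $X$. For $X=aa^{\mathsf H}+tI$, part (c) gives

$$\operatorname{tr}\big(XR(X)\big)=t\operatorname{tr}R(X)\to0\qquad(t\to0),\tag{9}$$

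the case $D=1$ being trivial. So the error of (4) can be made arbitrarily small. All other functions are covered by our main result.

**Theorem 2 (Global convergence and near-optimality).** *Let $G$ be nondegenerate. There are $\lambda>0$ and a unique $X_*\succ0$ of trace one with*

$$R(X_*)=\lambda X_*^{-1}.$$

*For every $X_0\succ0$, the iterates (8) satisfy $X_t/\operatorname{tr}X_t\to X_*$. For all $r\le k$ and $H\in\mathcal R_r$,*

$$\|G-\widehat G_{X_*}\|^2\le h(k)\,\lambda,\qquad h(k-r)\,\lambda\le\|G-H\|^2.\tag{10}$$

*In particular, for matrix-valued $G$, the structured model $\widehat G_{X_*}$ has order at most (5) and satisfies*

$$\|G-\widehat G_{X_*}\|^2\le\Big(\frac{k+1}{k+1-r}\Big)^d\,e_r^2\qquad\text{for all }r\le k.$$

*Proof.* For $0<\delta\le1/(2D)$, the continuous map

$$X\mapsto\delta I+(1-D\delta)\,F(X)/\operatorname{tr}F(X)$$

sends the compact convex set $\{X\succeq\delta I:\operatorname{tr}X=1\}$ into itself. By Brouwer's theorem, it has a fixed point $X^\delta$. Since $X^\delta\preceq I$, monotonicity gives $X^\delta\succeq cF(X^\delta)$ with $c=1/(2\operatorname{tr}F(I))$. Thus $R(X^\delta)\succeq c\,(X^\delta)^{-1}$, and

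$$\lambda_{\min}(X^\delta)\operatorname{tr}R(X^\delta)\ge c.$$

By Lemma 3(c), a limit point $X_*$ of $X^\delta$ for $\delta\to0$ is nonsingular. By continuity, $X_*=\lambda F(X_*)$ with $\lambda=1/\operatorname{tr}F(X_*)$.

Next, put $Y_t=\lambda^tX_t$, so that $Y_{t+1}=\lambda F(Y_t)$. The map $\lambda F$ preserves all inequalities $\alpha X_*\preceq Y\preceq\beta X_*$. Hence the $Y_t$ stay in a compact set of positive definite matrices, and

$$\alpha(Y_t)=\max\{\alpha:\alpha X_*\preceq Y_t\}$$

increases to a limit $\alpha_\infty$. Every limit point $Y$ has $\alpha(Y)=\alpha_\infty$, and $\lambda F(Y)$ is again a limit point. If $Y\ne\alpha_\infty X_*$, Lemma 3(b) gives $\lambda F(Y)\succ\alpha_\infty X_*$, which is impossible. Therefore $Y_t\to\alpha_\infty X_*$. Starting from any other solution of the fixed-point equation proves uniqueness.

Finally, $X_*R(X_*)=\lambda I$. So (10) is Theorem 1, and the last claim follows from Lemma 1. ∎

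As a small example, consider the linear part of (1) with one input and one output, and take $k=4r-1$. The iteration yields a delay model of order at most $24r$ with error at most $\frac43e_r$. For the first-order structure and $k=2r-1$, it yields a rational function of degree less than $4r$ with error at most $\sqrt2\,e_r$. Neither bound depends on the state dimension, the damping or the weight.

### 3.3 Number of iterations

The bounds of Theorem 1 can be monitored in every step. An a priori rate is obtained by averaging the iterates.

**Theorem 3 (Rate and complexity).** *Let $G$ be matrix-valued and nondegenerate, let $X_0=I$, and let $\kappa$ be the condition number of $X_*$.*

*(a) For $n\ge1$, put $\Lambda=\lambda_{\min}(X_n)^{-1/n}$ and $\overline X=\sum_{t<n}\Lambda^tX_t$. Then, for all $r\le k$,*

$$\|G-\widehat G_{\overline X}\|^2\le\kappa^{1/n}\,\gamma\,e_r^2.$$

*(b) Let $d$ be fixed, and let $\mu$ consist of samples in general position. Assume that the masses and the values of $G$ and the $f_j$ have rational real and imaginary parts. Then a structured model of order at most (5), with squared error at most $(1+\varepsilon)\gamma e_r^2$ for all $r\le k$, can be computed in time polynomial in the input length, $k$ and $1/\varepsilon$.*

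*Proof.* (a) Rescale $X_*$ such that $\kappa^{-1}I\preceq X_*\preceq I$. Monotonicity gives $X_n\succeq\lambda^{-n}X_*$, and hence $\Lambda\le\kappa^{1/n}\lambda$. By Lemma 3(a),

$$\Lambda F(\overline X)\succeq\sum_{t<n}\Lambda^{t+1}X_{t+1}=\overline X-I+\Lambda^nX_n\succeq\overline X.$$

Thus all eigenvalues of $\overline XR(\overline X)$ are at most $\Lambda$. The claim follows from Theorem 1, (10) and Lemma 1.

(b) Let $b$ denote quantities bounded by a polynomial in the input length and $k$. Take $X\succ0$ with spectral norm one. Then $R(X)\succeq R(I)\succeq2^{-b}I$, because $R(I)$ is a positive definite rational matrix of polynomial bit size.

For an upper bound, let $a$ be a dominant unit eigenvector of $X$, so that $\rho_X\ge|\varphi a|^2$. The values of $\varphi$ at any $D$ samples form an invertible matrix whose inverse has norm at most $2^b$. Hence $\rho_X\ge2^{-b}$ at all but at most $D-1$ samples. In (3), choose a numerator in $\mathcal P_k\otimes\mathcal H$ that makes the residual vanish at $D$ samples, including the exceptional ones. This shows $R(X)\preceq2^bI$.

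Consequently, all values of $F$ have condition number at most $2^b$. In particular, $\log\kappa\le b$, and $n=O(b/\varepsilon)$ steps suffice in (a).

The same bound allows us to round each iterate to a matrix of polynomial bit size with

$$(1-\varepsilon')F(X_t)\preceq X_{t+1}\preceq F(X_t).$$

Also round $\Lambda$ upward by a factor of at most $1+\varepsilon'$. The proof of (a) remains valid, with the bound on $\Lambda$ multiplied by $(1+\varepsilon')/(1-\varepsilon')$. We take $\varepsilon'$ to be a small multiple of $\varepsilon$. Evaluating $F$ and forming (4) require only rational linear algebra, since the numerator and denominator of (4) are linear in $\sum_la_la_l^{\mathsf H}$ once the weight is fixed. ∎

## 4 Reduction of bilinear systems

Let $G_1,\dots,G_L$ be the leading subsystem transfer functions of a bilinear system, assumed square integrable. The optimal error in the truncated norm is given by

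$$E_r^2=\inf\sum_{\ell=1}^L\|G_\ell-H_\ell\|^2,$$

where the infimum runs over all structured bilinear models of order $r$.

We apply Section 3 to one frequency variable at a time. Afterwards, we compress the couplings between the variables by successive singular value decompositions, as for tensor trains [18]. That ranks of order $Lr/\varepsilon$ suffice for such a compression is known, up to logarithms, from [15].

**Theorem 4 (Near-optimal bilinear models).** *For every $\eta>0$, the construction below gives a structured bilinear model of order*

$$O\big((m+m')L^2k\,(2k+2)^{\lceil d/2\rceil}\big)$$

*with $\widehat G_\ell=0$ for $\ell>L$ and*

$$\sum_{\ell=1}^L\|G_\ell-\widehat G_\ell\|^2\le\big(1+3L(\gamma-1)\big)E_r^2+\eta\qquad\text{for all }r\le k.$$

*Proof.* Fix $\ell\le L$. Regard $y_0=G_\ell$ as an element of $\mathcal H_1\otimes\dots\otimes\mathcal H_\ell$. Here, $\mathcal H_i$ consists of the square-integrable functions of $s_i$ and of the indices attached to $s_i$ in (2). These are $j_i$ for $i<\ell$, the input index for $i=1$, and the output index for $i=\ell$.

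We define operators $0\preceq T_i\preceq I$ and tensors $y_i=T_i^{1/2}y_{i-1}$ for $i=1,\dots,2\ell-1$. Write $\Delta_i(u)=\langle u,(I-T_i)u\rangle$.

- For $i\le\ell$, view $y_{i-1}$ as a Hilbert space valued function of $s_i$. Run (8) until $R(X)\preceq2\lambda X^{-1}$, which happens after finitely many steps by Theorem 2. Let $T_i$ be $T_X$ acting on the variable $s_i$. If $y_{i-1}$ is degenerate, use (9) instead to achieve $\Delta_i(y_{i-1})\le\eta/L^2$.
- For $i=\ell+j$, unfold $y_{i-1}$ between $\mathcal H_1\otimes\dots\otimes\mathcal H_j$ and the other factors. Let $T_i$ project the first group onto the $k$ dominant left singular vectors.

With $\Theta=T_{2\ell-1}^{1/2}\cdots T_1^{1/2}$, set $\widehat G_\ell=\Theta^*\Theta y_0$. Since $\Theta$ is a contraction,

$$\|G_\ell-\widehat G_\ell\|^2\le\|y_0\|^2-\|\Theta y_0\|^2=\sum_i\Delta_i(y_{i-1}).\tag{11}$$

*Error.* Let $z_0=H_\ell$ be square integrable and belong to a structured model of order $r$. Put $z_i=T_i^{1/2}z_{i-1}$ and $u_i=y_i-z_i$. Then $\|u_i\|\le\|u_0\|$, and telescoping gives $\sum_i\Delta_i(u_{i-1})\le\|u_0\|^2$.

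Let $i\le\ell$. By (2) and Fubini's theorem, almost every section of $z_0$ in the variable $s_i$ lies in the finite-dimensional space $(\mathcal P_{r+1}/\det\mathcal K)\cap L^2(\mu)$. Operators acting on other variables preserve this property. So $z_{i-1}\in\mathcal R_r$ as a function of $s_i$.

In the sum (6), apply (7) to the first $h(k-r)$ terms and bound each remaining term by $2\lambda$. With (10), a nondegenerate step therefore satisfies

$$\Delta_i(y_{i-1})\le\Delta_i(u_{i-1})+2\lambda\big(h(k)-h(k-r)\big)\le\Delta_i(u_{i-1})+2(\gamma-1)\|u_0\|^2 .$$

Now let $i=\ell+j$. The unfolding of $z_{i-1}$ has rank at most $r$, because this holds for $z_0$ and each earlier operator acts on one side of the cut. Let $\tau_1\ge\tau_2\ge\dots$ be the singular values of the unfolding of $y_{i-1}$. The Eckart–Young theorem, applied to $(I-T_i)y_{i-1}$ and to $y_{i-1}$, gives

$$\Delta_i(u_{i-1})\ge\sum_{l>k+r}\tau_l^2,\qquad\|u_0\|^2\ge(k+1-r)\,\tau_{k+1}^2.$$

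Since $r/(k+1-r)\le\gamma-1$, we obtain

$$\Delta_i(y_{i-1})=\sum_{l>k}\tau_l^2\le\Delta_i(u_{i-1})+(\gamma-1)\|u_0\|^2 .$$

Insert both estimates into (11) and sum over $\ell$. There are at most $L^2$ degenerate steps, so the error bound follows.

*Realization.* Each of the above unfoldings of $\widehat G_\ell$ has rank at most $k$. Indeed, $\Theta^*$ contains the corresponding projector, and the operators applied after it act on one side of the cut. In the variable $s_i$, the function $\widehat G_\ell$ lies in the range of $T_i^{1/2}$, which equals the range of $T_i$. Hence

$$\widehat G_\ell=M_\ell(s_\ell)\,M_{\ell-1,j_{\ell-1}}(s_{\ell-1})\cdots M_{1,j_1}(s_1),$$

with inner dimensions at most $k$. All entries of the $i$-th factors have the form (4), with a common denominator.

Stack these factors over $j$ and apply Lemma 2. This gives $M_{i,j}=C_{i,j}\mathcal K_i^{-1}B_i$ and $M_\ell=C_\ell\mathcal K_\ell^{-1}B_\ell$, each of order $O((m+m')k(2k+2)^{\lceil d/2\rceil})$. Define a bilinear model as follows:

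- $\mathcal K=\operatorname{diag}(\mathcal K_1,\dots,\mathcal K_\ell)$;
- $\mathcal N_j$ has the blocks $B_{i+1}C_{i,j}$ in the positions $(i+1,i)$;
- $\mathcal B$ has $B_1$ in its first block, and $\mathcal C$ has $C_\ell$ in its last block;
- all other blocks are zero.

The $\ell$-th subsystem transfer function of this model is $\widehat G_\ell$, and all others vanish. The direct sum over $\ell\le L$ is the required model. ∎

Thus, $k=O(dLr/\varepsilon)$ gives the factor $1+\varepsilon$. For the bilinear second-order and time-delay systems of [4], with fixed $L$, $m$ and $m'$, the order is $O(r^2/\varepsilon^2)$. The term $\eta$ is needed only if a degenerate step occurs.

## 5 Stable reduced-order models

The model (4) has no poles on $\Omega$, but it may have unstable ones. For rational models in the unweighted $\mathcal H_2$-norm, one discards the antistable part. For delay models, this operation destroys the structure. We show that it can be approximated within the structure when the delay is a free parameter.

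Let $G(s,w)$ be scalar and holomorphic for $\operatorname{Re}s>0$ and $|w|<1$, where $w$ stands for $e^{-s\tau}$. Assume that $(1+s)G$ is bounded, and scale it such that $|(1+s)G|\le1$. We use the structure $(s,w)$ and the norm

$$\|G\|^2=\frac1{4\pi^2}\int_{\mathbb R}\int_0^{2\pi}|G(\mathrm i\omega,e^{\mathrm i\theta})|^2\,d\theta\,d\omega.\tag{12}$$

For continuous boundary values, (12) is the limit for $\tau_{\max}\to\infty$ of the squared $\mathcal H_2$-norm averaged over $\tau\in[0,\tau_{\max}]$. With $z=(1-s)/(1+s)$, the map $G\mapsto(1+s)G/\sqrt2$ is an isometry into $L^2(\mathbb T^2)$.

Below, $\mathbb T$ is the unit circle, $\overline{\mathbb D}$ the closed unit disc, and $S_\delta$ the open $\delta$-neighborhood of a set $S$. The projector $P_z$ keeps the nonnegative powers of $z$, and $P_w$ is defined in the same way. Degrees refer to each variable separately.

If a rational function of two variables is holomorphic on an open set, its reduced denominator has no zeros there. This is because coprime polynomials have finitely many common zeros, while the zero set of a polynomial has no isolated points. The next proof uses exponentially clustered poles in the manner of Gonchar [9].

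**Lemma 4 (Splitting with a parameter).** *Let $S$ be $\mathbb T$ or $\overline{\mathbb D}$, and let $0<\delta,\varepsilon<1/4$. Let $u$ be rational of degree at most $\nu$, and holomorphic with $|u|\le1$ on $\mathbb T_\delta\times S_\delta$. Then some rational function of degree $(\nu\log\frac1{\delta\varepsilon})^{O(1)}$ is holomorphic on $\overline{\mathbb D}_{\delta/8}\times S_{\delta/8}$ and differs there from $P_zu$ by at most $\varepsilon$.*

*Proof.* Write $u=p/q$ in lowest terms, and let $\nu'$ be its degree in $z$. With $t=1/(z-1)$, we have $u=N/Q$, where

$$N=\frac{t^{\nu'}p(1+1/t,w)}{q(1,w)},\qquad Q=\frac{t^{\nu'}q(1+1/t,w)}{q(1,w)}.$$

The polynomial $Q$ is monic in $t$. For $w\in S_\delta$, its roots satisfy $|t|\le1/\delta$. Factor $Q=Q_+Q_-$ into monic polynomials whose roots correspond to $|z|\ge1+\delta$ and $|z|\le1-\delta$, respectively. The coefficients of $Q_\pm$ are holomorphic on $S_\delta$.

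Let $\Sigma$ consist of the zeros of $q(1,\cdot)$ and the branch points of the roots of $Q$. The discriminant of the square-free part shows that $|\Sigma|=O(\nu^2)$. For $\zeta\in\mathbb T$, define the 1-Lipschitz function

$$b(\zeta)=\min\{1/2,\ \max\{\delta,\operatorname{dist}(\zeta,\Sigma)\}\}.$$

The open disc of radius $b(\zeta)$ about $\zeta$ lies in $S_\delta$ or avoids $\Sigma$. So the coefficients of $Q_\pm$ continue radially to holomorphic functions on

$$U=\{x\zeta:\zeta\in\mathbb T,\ x>0,\ |x-1|<b(\zeta)/2\}.$$

On $\mathbb T$, the coefficients of $Q$ are at most $(2/\delta)^\nu$. The zeros of $q(1,\cdot)$ have distance at least $b(\zeta)\ge\delta$ from each $\zeta$. Comparing linear factors gives $|q(1,w)|\ge(\delta/6)^\nu\max_{\mathbb T}|q(1,\cdot)|$ on $U$. Also, a polynomial of degree $\nu$ grows by a factor of at most $2^\nu$ from $\mathbb T$ to $U$. Hence the coefficients and roots of $Q$ are bounded by $\delta^{-O(\nu)}$ on $U$, and the coefficients of $Q_\pm$ by $\delta^{-O(\nu^2)}$.

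Represent the latter by Cauchy's formula over the boundary $\Gamma$ of $S\cup\{x\zeta:|x-1|\le b(\zeta)/3\}$. The points of $\Gamma$ on the ray through $\zeta$ have distance at least $b(\zeta)/5$ from $S_{\delta/8}$. Since

$$\int_{\mathbb T}\frac{|d\zeta|}{b(\zeta)}=O\big(\nu^2\log(1/\delta)\big),$$

we can cut $\Gamma$ into this many arcs, each of diameter at most half its distance from $S_{\delta/8}$. On an arc containing $\xi_0$, expand $1/(\xi-w)$ in powers of $(\xi-\xi_0)/(w-\xi_0)$ and keep $J$ terms.

This gives monic polynomials $\widetilde Q_\pm$ whose coefficients are rational in $w$, with a common denominator of degree $O(J\nu^2\log(1/\delta))$. On $S_{\delta/8}$, the coefficients are holomorphic and have error at most $2^{-J}\delta^{-O(\nu^2)}$.

For $|z|\le1+\delta/2$, each linear factor of $Q_+$ has modulus at least $c\delta\max\{1,|t|\}$, with an absolute constant $c>0$. The same holds for $Q_-$ when $|z|\ge1-\delta/2$. Thus some $J=O(\nu^2\log\frac1{\delta\varepsilon})$ ensures

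$$|\widetilde Q_\pm/Q_\pm-1|\le\varepsilon\delta/100$$

on these respective sets. In particular, $\widetilde Q_\pm$ has no roots there, and $\tilde u=N/(\widetilde Q_+\widetilde Q_-)$ is within $3\varepsilon\delta/100$ of $u$ for $\big||z|-1\big|\le\delta/2$. Cauchy's formula on $|z|=1+\delta/2$ shows that $P_z\tilde u$ is holomorphic and within $\varepsilon$ of $P_zu$ on the required set.

Finally, the partial fractions $\tilde u=c_0+N_+/\widetilde Q_++N_-/\widetilde Q_-$ in $t$ are obtained from a linear system of size $\nu'+1$. We have

$$P_z\tilde u=c_0+N_+/\widetilde Q_++(N_-/\widetilde Q_-)\big|_{t=0}.$$

By Cramer's rule, this function is rational of the stated degree. ∎

**Theorem 5 (Stable delay models).** *In the norm (12), let $r\ge1$ and $0<\varepsilon,\eta<1/4$. From the model of Theorem 2, one can construct a model $\widetilde G=C(sE-A-wA_{\mathrm d})^{-1}B$ of order $\big(\frac r\varepsilon\log\frac1\eta\big)^{O(1)}$ with*

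$$\|G-\widetilde G\|\le(1+\varepsilon)e_r+\eta.$$

*For $\operatorname{Re}s\ge0$ and $|w|\le1$, the matrix $sE-A-wA_{\mathrm d}$ is invertible and $(1+s)\widetilde G$ is bounded.*

*Proof.* Apply Theorem 2 with $k=O(r/\varepsilon)$, or keep $G$ itself if it is degenerate. After passing to the variable $z$, the system becomes a holomorphic function $g$ on the bidisc with $|g|\le1$. The model becomes a rational function $u=p/q$ of degree $\nu=O(k)$ with $\|g-u\|\le(1+\varepsilon)e_r$. We may assume $u\neq0$ and $\|u\|\le2$, since otherwise the zero model suffices.

First, we move the poles away from $\mathbb T^2$. For small $\beta>0$, let $v(z,w)$ be the vector with the entries

$$\beta^{|\alpha|}\partial^\alpha q/\alpha!\quad\text{and}\quad\beta^{|\alpha|+1}\partial^\alpha p/\alpha!,\qquad\alpha\in\{0,\dots,\nu\}^2.$$

It vanishes nowhere, because some derivative of $q$ is a nonzero constant. On $\mathbb T^2$, put

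$$\vartheta=|q|^2/|v|^2\in[0,1],\qquad u_1=\vartheta u=p\bar q/|v|^2.$$

For a polynomial $\pi$ of degree at most $\nu$, the inequality $|\partial_z\pi|>\beta^{-1/2}|\pi|$ forces $z$ to lie within $\nu\sqrt\beta$ of a root of $\pi(\cdot,w)$. This happens on a set of measure $O(\nu^2\sqrt\beta)$. Apply this in both variables to all derivatives of $p$ and $q$, and apply Chebyshev's inequality to $u$. Outside a set of measure $O(\nu^4\sqrt\beta)$, we obtain

$$|\partial^\alpha q|\le\beta^{-|\alpha|/2}|q|,\qquad|\partial^\alpha p|\le\beta^{-|\alpha|/2}|p|,\qquad|p|\le\beta^{-1/2}|q|,$$

and hence $1-\vartheta=O(\beta)$. So $\|1-\vartheta\|\le\eta/2$ for some $\beta=(\eta/\nu)^{O(1)}$. From $g-u_1=\vartheta(g-u)+(1-\vartheta)g$, it follows that

$$\|g-u_1\|\le\|g-u\|+\eta/2.$$

The definition of $v$ gives $|\partial_zv|,|\partial_wv|\le(\nu/\beta)|v|$. Put $\delta=\beta/(100\nu)$. By Gronwall's inequality, moving each coordinate by at most $3\delta$ from a point of $\mathbb T^2$ changes $v$ by at most a tenth of its norm. With $x^\#=(1/\bar z,1/\bar w)$ for $x=(z,w)$, the rational continuation

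$$u_1(x)=p(x)\,\overline{q(x^\#)}\,\big/\,\big(v(x^\#)^{\mathsf H}v(x)\big)$$

is therefore holomorphic and bounded by $2/\beta$ on $\mathbb T_\delta\times\mathbb T_\delta$. Its degree is at most $2\nu$.

After scaling, Lemma 4 with $S=\mathbb T$ gives a rational function $u_2$ within $\eta/4$ of $P_zu_1$. It is holomorphic and bounded by $O(1/(\beta\delta))$ on $\overline{\mathbb D}_{\delta/8}\times\mathbb T_{\delta/8}$. Apply the lemma again, with the variables exchanged and $S=\overline{\mathbb D}$. This gives a rational function $u_3$ within $\eta/4$ of $P_wu_2$, holomorphic near the closed bidisc and of degree $(\nu\log\frac1\eta)^{O(1)}$.

The orthogonal projector $P_wP_z$ fixes $g$, so

$$\|g-u_3\|\le\|g-P_wP_zu_1\|+\eta/2\le\|g-u\|+\eta.$$

The reduced denominator of $u_3$ has no zeros in the closed bidisc. Returning to the variable $s$ and applying Lemma 2 completes the proof. ∎

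## 6 Conclusions

Structure-preserving least-squares reduction admits a global guarantee once the order may exceed that of the competing models. The iteration $X\mapsto R(X)^{-1}$ solves only linear least-squares problems, converges from every starting point, and certifies its distance from the optimum. For linear second-order and single-delay systems, it comes within a factor $1+\varepsilon$ of the best model of order $r$ with $O(r/\varepsilon)$ states. For bilinear systems and for any fixed number of structure functions, the order is polynomial in $r/\varepsilon$.

Several questions remain. The models are descriptor realizations and are not obtained by projection, so symmetry and definiteness of the coefficient matrices are not retained. Theorem 5 does not cover a fixed delay, general weights or bilinear models, and the exponent in its order bound is not optim
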